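\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\W}{\mathcal W}
\newcommand{\Q}{\mathcal Q}
\newcommand{\An}{\mathcal O}
\newcommand{\Me}{\mathcal M}
\newcommand{\Den}{\mathcal L}
\newcommand{\D}{\mathsf D}
\newcommand{\im}{\mathrm i}
\newcommand{\eu}{\mathrm e}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title{On sums of two Hermitian squares in the skew field\\ of the Weyl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
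\maketitle

\begin{abstract}
We determine the Pythagoras number of the first Weyl skew field: every sum of Hermitian squares in this field is a sum of two, and one does not suffice. More precisely, a Hermitian ordinary differential operator with rational coefficients has the form $x^*x+y^*y$, with operators $x,y$ of the same kind, if and only if it is formally a Hermitian square at each point of the real projective line. Every nonnegative operator has this property, whatever its order and its singularities. This is the analogue for the Weyl algebra of the theorem of Hilbert that a nonnegative polynomial in two variables is a sum of four squares of rational functions. The proof first constructs two squares with real analytic coefficients, and then makes them rational by solving a nonlinear Riemann--Hilbert problem.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

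The solution of Hilbert's 17th problem has a qualitative and a quantitative half. By {\sc Artin} \cite{Art} a nonnegative polynomial on $\R^n$ is a sum of squares of rational functions, and by {\sc Pfister} \cite{Pfi} $2^n$ squares suffice, whatever the degree. For $n=2$ the bound four goes back to {\sc Hilbert} \cite{Hil}. It also follows from the work of {\sc Witt} \cite{Wit} on real curves, and it is sharp by {\sc Cassels--Ellison--Pfister} \cite{CEP}. In complex notation, a nonnegative polynomial on the phase plane is a sum $|x|^2+|y|^2$ with two complex rational functions $x,y$.

The quantization of the phase plane is the Weyl algebra $\W$. It is the complex $^*$-algebra with Hermitian generators $q,p$ and the relation $pq-qp=-\im$, and it acts on functions of $q$ by $p=-\im\,d/dq$. Denote its skew field of fractions by $\Q$. Squares are now replaced by \emph{Hermitian squares} $x^*x$. Denominators are again needed: if $N$ is the number operator, then $(N-1)(N-2)$ is nonnegative but is no sum of Hermitian squares in $\W$ (see {\sc Friedrich--Schm\"udgen} \cite{FS}).

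{\sc Schm\"udgen} \cite{Sch05,Sch10} has constructed sums of squares with denominators for strictly positive elements of Weyl algebras, under conditions of ellipticity type. In \cite[Sect.~4.1]{Sch09} he takes identities $c^*ac=\sum_j x_j^*x_j$ as the basis for noncommutative versions of Artin's theorem. These are the results closest to ours, and they do not bound the number of summands. The quantitative half of the problem asks for the \emph{Pythagoras number} of $\Q$, that is, the least $k$ such that every sum of Hermitian squares in $\Q$ is a sum of $k$ of them. To our knowledge it has been open whether this number is finite.

Pfister's argument rests on the multiplicativity of certain quadratic forms, which is not available for noncommuting Hermitian elements. Factoring a Gram matrix gives a number of squares that grows with the order of the operator. Nor can finiteness be taken for granted, since {\sc D'Angelo} and {\sc Lebl} \cite{DL} have shown that Pfister's theorem fails for squared moduli of holomorphic polynomials. For approximate versions of the question in $^*$-algebras see \cite{AGKN}.
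\vspace{2mm}

In this article we show that \emph{the Pythagoras number of $\Q$ equals two}. The result comes with a local--global principle (Theorem \ref{Main}). A Hermitian $a\in\C(q)[p]$ can be written as
\[
   a=x^*x+y^*y,\qquad x,y\in\C(q)[p],
\]
if and only if it is a single Hermitian square over formal Laurent series at each point of $\R\cup\{\infty\}$. This holds in particular for every nonnegative $a\in\W$, without any assumption of strict positivity or ellipticity. Only one degree of freedom is treated. We make no claim for the higher Weyl algebras.

The proof has three parts. Section \ref{FormalSec} is local. We express positivity at a point through indicial polynomials, and we show that it leads to a factorization without ramification. The only substantial result quoted in the proof enters here, namely the existence of formal first order factors.

In Section \ref{CircleSec} the local factors are glued over the real projective line. We use the Riccati equation of the classical theory of disconjugacy (see {\sc Coppel} \cite{Cop}), and we interpolate between its solutions as one does with the storage functions of {\sc Willems} \cite{Wil}. Additional poles make this interpolation possible. The outcome is a decomposition $a=x^*x+y^*y$ in which $x$ is rational but $y$ is only real analytic.

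The last part makes both terms rational without adding a third. If the coefficients of $x$ and $y$ extend meromorphically to one half of the Riemann sphere, then the equation $x^*x+y^*y=a$ is a \emph{linear} system for $x^*$ and $y^*$. Once one coefficient is fixed, this system continues $x$ and $y$ to the other half. So it is enough to solve a boundary value problem on a disc. This is done in Section \ref{RHSec} by Newton's iteration on shrinking annuli, as in {\sc Moser} \cite{Mos}, and Section \ref{MainSec} draws the conclusions. For algebraic instead of differential equations, approximation by algebraic sections over a real curve has been studied by {\sc Benoist--Wittenberg} \cite{BW} and by {\sc Wu} \cite{Wu}. The facts needed about the Riccati equation are proved in Appendix \ref{RicApp}.

\section{Preliminaries}
\label{PrelSec}

Put $K=\C(q)$ and $\Lambda=K[p]$. The ring $\Lambda$ is left and right Euclidean with respect to the order, and $\Q$ is its skew field of fractions. Finitely many elements of $\Q$ can always be written as $x_jc^{-1}$ with $x_j,c\in\Lambda$.

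It is convenient to treat the point at infinity like all others. Let $\T=\R/2\pi\mathbb Z$ and substitute
\[
   q=\tan(t/2),\qquad u=\eu^{\im t},\qquad
   \D=\tfrac14\big((1+q^2)p+p(1+q^2)\big).
\]
Then $K=\C(u)$, $\Lambda=K[\D]$ and $\D^*=\D$. The unitary map $\psi\mapsto(dq/dt)^{1/2}\psi$ turns $\D$ into $-\im\,d/dt$. Thus $\Lambda$ is the algebra of differential operators on $\T$ with coefficients rational in $u$, and $^*$ is the formal adjoint for $dt$. We identify $\T$ with the circle $|u|=1$, and functions on $\T$ with periodic functions on $\R$.

By $\An$ we denote the ring of complex valued real analytic functions on $\T$, and by $\Me$ its field of fractions. The subfield $\Me_+\subset\Me$ consists of the functions meromorphic near the closed disc $|u|\le1$. By reflection in the circle,
\begin{equation}\label{Reflect}
   f\in\Me_+\ \text{ and }\ \cc f\in\Me_+\quad\Longrightarrow\quad f\in K .
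\end{equation}
For $f=\sum_\nu f_\nu u^\nu$ and $r\ge0$ let $\|f\|_r=\sum_\nu|f_\nu|\,\eu^{r|\nu|}$. This norm is submultiplicative, and $\|\D f\|_{r-\sigma}\le\sigma^{-1}\|f\|_r$. For vectors and matrices we add the norms of the entries. For an operator we add the norms of the coefficients $b_j$ in the form $\sum_j\D^jb_j$, with the functions on the \emph{right}.

For a finite set $Z\subset\T$ put $\omega_Z=\prod_{c\in Z}\big(2-2\cos(t-c)\big)$.

\begin{lemma}\label{ApproxLem}
Let $f$ be smooth on $\T\setminus Z$ and meromorphic near $Z$, and let $N\ge0$. Then there are $f_k\in K$ such that $\omega_Z^{-N}(f_k-f)$ is smooth and tends to $0$ in $C^\infty(\T)$. If $f\in\Me$, it tends to $0$ in $\|\cdot\|_r$ for all sufficiently small $r>0$.
\end{lemma}
\begin{proof}
Subtracting principal parts we get $\omega_Z^{-N}f=f'+f''$ with $f'\in K$ and $f''$ smooth, respectively analytic. Take $f_k=\omega_Z^N(f'+f''_k)$, where $f_k''$ is the $k$-th partial sum of the Fourier series of $f''$.
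\end{proof}

\section{Formal factorization at a point}
\label{FormalSec}

Fix a point of $\T$ and translate it to $t=0$. Let $F=\C(\!(t)\!)$ and $\vartheta=t\,d/dt$. Then $\Lambda$ is a $^*$-subalgebra of $F[\vartheta]$, and $\vartheta^*=-\vartheta-1$.

Let $s$ be one of the coordinates $t$ and $-t$, so that $\vartheta=s\,d/ds$. We extend the involution to operators over the Puiseux series in $s$ by declaring all powers $s^\gamma$, $\gamma\in\mathbb Q$, to be real. For $c=\sum_jc_j\vartheta^j\neq0$ let $v(c)$ be the least exponent occurring in the $c_j$. The \emph{indicial polynomial} $I_c\ne0$ is defined by
\[
   c\,(s^z)=I_c(z)\,s^{z+v(c)}+\text{higher terms}.
\]
One has $v(cc')=v(c)+v(c')$, $v(c^*)=v(c)$ and
\begin{equation}\label{Indicial}
   I_{cc'}(z)=I_c\big(z+v(c')\big)\,I_{c'}(z),\qquad
   I_{c^*}(z)=\cc{I_c\big(-\cc z-v(c)-1\big)} .
\end{equation}
Let $\ell_c$ be the line $\Re z=-(v(c)+1)/2$. It follows from (\ref{Indicial}) that
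\begin{equation}\label{Congr}
   I_{x^*bx}(z)=|I_x(z)|^2\,I_b\big(z+v(x)\big)\qquad\text{for }z\in\ell_{x^*bx},
\end{equation}
and here $z+v(x)$ runs through $\ell_b$.

For a finite sum $\phi=\sum_{\gamma<0}\phi_\gamma s^\gamma$ let $T_\phi$ be the automorphism which fixes the functions and sends $\vartheta$ to $\vartheta+\phi$. We call $\phi$ \emph{imaginary} if all $\phi_\gamma$ lie in $\im\R$. In that case $T_\phi$ commutes with $^*$.

\begin{definition}
A Hermitian $a\in F[\vartheta]$ is \emph{formally nonnegative} if $a=0$, or if $I_{T_\phi a}\ge0$ on $\ell_{T_\phi a}$ for both coordinates $s=\pm t$ and all imaginary $\phi$, including $\phi=0$.
\end{definition}

\begin{lemma}\label{FormalLem}
Let $a\in F[\vartheta]$ be Hermitian and nonzero.
\begin{enumerate}
\item[(i)] For $x\neq0$ the operator $x^*ax$ is formally nonnegative if and only if $a$ is. Sums of formally nonnegative operators are formally nonnegative.
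\item[(ii)] If $a\in\Lambda$ and $\langle\psi,a\psi\rangle\ge0$ for all test functions $\psi$ on a punctured neighbourhood of $0$, then $a$ is formally nonnegative.
\item[(iii)] If $a$ is formally nonnegative, then so is $a-E$ for every Hermitian $E$ with $\ord E\le\ord a$ and $v(E)$ larger than a constant depending on $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim in (i) follows from (\ref{Congr}). The second holds because nonzero polynomials that are nonnegative on the same line cannot cancel.

For (ii) note that on $s>0$ the map $T_\phi$ is conjugation by the function $\exp\int\phi\,ds/s$, which has modulus one. So $T_\phi a$ is nonnegative on $C_c^\infty(0,\delta)$ for some $\delta>0$. Write $v=v(T_\phi a)$ and $I=I_{T_\phi a}$. Testing with $\psi(s/\epsilon)$, dividing by $\epsilon^{v+1}$ and letting $\epsilon\to0$ gives
\[
   \int_0^\infty\cc\psi\,s^v\,I(\vartheta)\psi\,ds\ge0,\qquad\psi\in C_c^\infty(0,\infty).
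\]
For $\psi=s^{-(v+1)/2}\chi(\log s)$ the integral is a positive multiple of
$\int I\big(\im\xi-\frac{v+1}2\big)\,|\hat\chi(\xi)|^2\,d\xi$. Since $\chi$ is an arbitrary test function, $I\ge0$ on the line in question.

For (iii) write $a=\sum_{j\le n}a_j\vartheta^j$ with $a_n\ne0$, and put $d_0=\max_j\big(v(a_n)-v(a_j)\big)\ge0$. Let $d\ge0$ be the pole order of $\phi$. The coefficient of $\vartheta^n$ in $T_\phi a$ is $a_n$, so $v(T_\phi a)\le v(a_n)$. For $d>d_0$ one has $v(T_\phi a)=v(a_n)-nd$. In all cases, therefore, $v(T_\phi a)\le v(a_n)+nd_0-nd$. On the other hand $v(T_\phi E)\ge v(E)-nd$. If $v(E)>v(a_n)+nd_0$, then subtracting $E$ changes none of the exponents $v(T_\phi a)$ and none of the polynomials $I_{T_\phi a}$.
\end{proof}

We use the following part of the formal classification of differential equations (see {\sc van der Put--Singer} \cite[Sect.~3.1]{vdPS}): \emph{every element of $F[\vartheta]$ of positive order has a right factor $\vartheta-f$ with $f\in F_r=\C(\!(t^{1/r})\!)$, for some $r\geq1$.}

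\begin{proposition}\label{FormalProp}
A Hermitian $a\in F[\vartheta]$ is formally nonnegative if and only if $a=x^*x$ for some $x\in F[\vartheta]$.
\end{proposition}
\begin{proof}
Hermitian squares are formally nonnegative by Lemma \ref{FormalLem} (i). Conversely, let $a\neq0$ be formally nonnegative. If $a$ has order zero, it is a real series whose leading coefficient is positive both in $t$ and in $-t$. Hence it is the square of a real series. By Lemma \ref{FormalLem} (i) and induction, it now suffices to write an $a$ of positive order as $x^*bx$ with $x,b\in F[\vartheta]$ and $\ord x>0$.

For $f\in F_r$ let $F_r1_f$ be the $F_r[\vartheta]$-module with $\vartheta1_f=f1_f$. Then $c\,1_f=0$ means that $\vartheta-f$ is a right factor of $c$. Take one right factor $\vartheta-f_0$ of $a$, and let $\phi$ be the part of $f_0$ with negative exponents. By (\ref{Indicial}) the indicial polynomial of $T_\phi a$ is not constant. Let $\alpha$ be a root of it with maximal real part. No $\alpha+\gamma$ with $\gamma>0$ is a root, so the Frobenius recursion yields $h=1+O(t^{1/r})\in F_r$ with $(T_\phi a)(t^\alpha h)=0$. Put
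\[
   f=\phi+\alpha+(\vartheta h)/h .
\]
Then $a\,1_f=0$.

Consider the extensions $\tau$ of complex conjugation from $F$ to $F_r$. They are given by $\tau(t^{1/r})=\eu^{-2\pi\im k/r}t^{1/r}$, and such a $\tau$ fixes $s^{1/r}=\eu^{-\pi\im k/r}t^{1/r}$, where $s=\pm t$. So every $\tau$ defines one of the involutions introduced above. Taking adjoints we obtain
\[
   a=(\vartheta+1+\tau f)\,\beta_\tau,\qquad\beta_\tau\in F_r[\vartheta].
\]
We claim that $\beta_\tau1_f=0$ for every $\tau$.

Suppose that $\beta_\tau1_f=g1_f$ with $g\neq0$. From $a1_f=0$ we get $(\vartheta g)/g=-(f+\tau f+1)$. The left side is $v(g)$ plus terms with positive exponents. Hence
\[
   \tau\phi=-\phi,\qquad v(g)=-2\Re\alpha-1 .
\]
In particular $\phi$ is imaginary in the coordinate $s$ belonging to $\tau$. Put $v=v(T_\phi a)$ and $I=I_{T_\phi a}$. Then $I\ge0$ on the line $\Re z=-(v+1)/2$. Its roots are thus symmetric about this line, so that $\Re\alpha\ge-(v+1)/2$ and $v(g)\le v$. On the other hand $T_\phi a=\big(\vartheta+1+\tau(f-\phi)\big)T_\phi\beta_\tau$ shows that
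\[
   v(T_\phi\beta_\tau)=v,\qquad I(z)=(z+v+1+\cc\alpha)\,I_{T_\phi\beta_\tau}(z).
\]
Since $g=(T_\phi\beta_\tau)(t^\alpha h)/(t^\alpha h)$, we have $v(g)\ge v$, with equality only if $I_{T_\phi\beta_\tau}(\alpha)\neq0$. So equality holds, $\alpha$ lies on the line, and $\alpha$ is a simple root of $I$. This contradicts $I\ge0$ and proves the claim.

Let $x$ be the monic generator of the left ideal $\bigcap_\sigma F_r[\vartheta](\vartheta-\sigma f)$, where $\sigma$ runs through the Galois group of $F_r$ over $F$. It has positive order and is Galois invariant, so $x\in F[\vartheta]$. Moreover $a=yx$ with $y\in F[\vartheta]$. Fix one $\tau$. Then $\sigma^{-1}\beta_\tau=\beta_{\sigma^{-1}\tau}$ annihilates $1_f$, which means that $\beta_\tau$ annihilates all $1_{\sigma f}$. Therefore $\beta_\tau=\beta'x$ and $y=(\vartheta+1+\tau f)\beta'$. It follows that $y^*1_f=0$. As $y^*$ is Galois invariant, it annihilates all $1_{\sigma f}$, whence $y^*=b^*x$ with $b\in F[\vartheta]$. This gives $a=x^*bx$.
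\end{proof}

\section{Two squares with analytic coefficients}
\label{CircleSec}

Throughout this section $a\in\Lambda$ is Hermitian, has positive order, and is formally nonnegative at every point of $\T$. By Proposition \ref{FormalProp} its order is an even number $2m$, and its leading coefficient is nonnegative wherever it is defined. For $\varphi\in C^\infty_c(\R)$ put $|\varphi|_m^2=\|\varphi\|_{L^2}^2+\|\varphi^{(m)}\|^2_{L^2}$. By Plancherel's theorem,
\begin{equation}\label{Interpol}
   \sum_{j\le m}\|\varphi^{(j)}\|^2_{L^2}\le(m+1)\,|\varphi|_m^2 .
\end{equation}
We use the densities $\Den$, $\Den_Y$ and the vector $\eta=(\psi,\dots,\psi^{(m-1)})$ of Appendix \ref{RicApp}. The first step is to remove all singularities of $a$ by subtracting one square.

\begin{lemma}\label{GlueLem}
There are a finite set $Z\subset\T$, a nonzero real trigonometric polynomial $w$ whose zeros on $\T$ lie in $Z$, a number $\epsilon>0$, and an operator $x_0$ of order at most $m$ with the following properties. The coefficients of $x_0$ are smooth on $\T\setminus Z$ and meromorphic near $Z$. The operator $b_0=w^{-1}(a-x_0^*x_0)w^{-1}$ has smooth coefficients on $\T$, and
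\[
   \langle\varphi,b_0\varphi\rangle\ge\tfrac\epsilon2\,|\varphi|_m^2,\qquad\varphi\in C_c^\infty(\R).
\]
\end{lemma}
\begin{proof}
Let $Z_0$ consist of the poles on $\T$ of the coefficients of $a$ and the zeros on $\T$ of its leading coefficient. Let $w$ be a high power of $\omega_{Z_0}$, and put
\[
   \tilde a=a-\epsilon\,w(1+\D^{2m})w .
\]
For small $\epsilon>0$ the leading coefficient of $\tilde a$ is positive off $Z_0$. By Lemma \ref{FormalLem} (iii), $\tilde a$ is formally nonnegative at the points of $Z_0$. Let $\Den$ be the standard density of $\tilde a$ on $\T\setminus Z_0$. Call a form $R$ in $\varphi,\dots,\varphi^{(m)}$ \emph{admissible} if pointwise
\[
   R(\varphi)\ge-\frac{\epsilon}{2m+2}\sum_{j\le m}|\varphi^{(j)}|^2 .
\]

Let $c\in Z_0$. By Proposition \ref{FormalProp}, $\tilde a$ has a formal factor at $c$. Truncating its coefficients far enough, we get an operator $x_c$ with meromorphic coefficients such that the coefficients of $w^{-1}(\tilde a-x_c^*x_c)w^{-1}$ vanish at $c$ to order larger than $2m$. The standard density $R_c$ of this operator is analytic and vanishes at $c$, so it is admissible near $c$. By Lemma \ref{DensLem} there is a smooth Hermitian matrix function $Y$ on a punctured neighbourhood of $c$ with
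\begin{equation}\label{SingLoc}
   \Den_Y(\psi)=|x_c\psi|^2+R_c(w\psi).
\end{equation}
Near a point outside $Z_0$, Lemma \ref{RicLem} (i) gives a smooth $Y$ with $\Den_Y\ge0$. We take all these neighbourhoods so small that none contains a point of $Z_0$ other than its centre.

Subdivide $\T$ by points $c_1,\dots,c_M\notin Z_0$ such that each closed arc $[c_{i-1},c_i]$ lies in one of the neighbourhoods. Call the corresponding matrix function $Y_i$. At each $c_i$, Lemma \ref{RicLem} (ii) gives a meromorphic $Y^{c_i}$ and an operator $x_{c_i}$ with meromorphic coefficients such that
\begin{equation}\label{CutLoc}
   \Den_{Y^{c_i}}(\psi)=|x_{c_i}\psi|^2 .
\end{equation}
The matrix $Y^{c_i}$ tends to $-\infty$ from the left and to $+\infty$ from the right. Hence $Y_i\ge Y^{c_i}$ just to the left of $c_i$, and $Y^{c_i}\ge Y_{i+1}$ just to the right.

Now suppose that $Y_-\ge Y_+$ on an interval on which a smooth function $\chi$ increases from $0$ to $1$. Then $Y=(1-\chi)Y_-+\chi Y_+$ satisfies
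\[
   \Den_Y=(1-\chi)\Den_{Y_-}+\chi\Den_{Y_+}+\chi'\,\eta^*(Y_--Y_+)\eta
   \ \ge\ (1-\chi)\Den_{Y_-}+\chi\Den_{Y_+}.
\]
We interpolate in this way on both sides of every $c_i$. With $Z=Z_0\cup\{c_1,\dots,c_M\}$ we obtain a smooth $Y$ on $\T\setminus Z$ for which $\Den_Y$ is admissible as a form in $\varphi=w\psi$. Near each point of $Z$ the identity (\ref{SingLoc}) or (\ref{CutLoc}) holds.

Put $x_0=\sum_{c\in Z}\chi_cx_c$. Here the cut-off functions $0\le\chi_c\le1$ equal $1$ near $c$, and they have disjoint supports on which these identities hold. Define a form $R$ by $R(w\psi)=\Den_Y(\psi)-|x_0\psi|^2$. It is still admissible. It equals $R_c$ near $c\in Z_0$ and vanishes near the $c_i$, so its coefficients are smooth on all of $\T$. The smooth form $\epsilon\big(|\varphi|^2+|\varphi^{(m)}|^2\big)+R(\varphi)$ is a density of $b_0$ off $Z$. Hence $b_0$ extends smoothly to $\T$ and has this density everywhere. The estimate follows from (\ref{Interpol}).
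\end{proof}

\begin{proposition}\label{AnalyticProp}
One has $a=x^*x+y^*y$, where $x\in\Lambda$ has order at most $m$, $y\in\An[\D]$ has order $m$, and
\begin{equation}\label{Coprime}
   \Me[\D]\,x+\Me[\D]\,y=\Me[\D].
\end{equation}
\end{proposition}
\begin{proof}
Apply Lemma \ref{ApproxLem} to the coefficients of $x_0$ with a large $N$. This gives $x\in\Lambda$ for which $w^{-1}(x^*x-x_0^*x_0)w^{-1}$ has smooth coefficients that are arbitrarily small in $C^{2m}(\T)$. Thus we can achieve that
\[
   b=w^{-1}(a-x^*x)w^{-1}
\]
has no poles on $\T$ and satisfies $\langle\varphi,b\varphi\rangle\ge\frac\epsilon3|\varphi|_m^2$. If we replace $x$ by $x_\lambda=x+\lambda\omega_Z^N$ with small $\lambda\in\C$, the same holds with $\frac\epsilon4$ in place of $\frac\epsilon3$.

We claim that $\Lambda x_\lambda+\Lambda a=\Lambda$ for all but at most $2m$ values of $\lambda$. Fix an interval $J$ disjoint from $Z$. If the equality fails, then $x_\lambda$ and $a$ have a common right factor of positive order, hence a common local solution in $J$. It extends to a solution of $a\psi=0$ on $J$, and it is an eigenfunction of $\omega_Z^{-N}x$ with eigenvalue $-\lambda$. Eigenfunctions with different eigenvalues are linearly independent, and the solutions of $a\psi=0$ form a space of dimension $2m$. This proves the claim, so we may assume $\Lambda x+\Lambda a=\Lambda$.

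By Lemma \ref{RicLem} (iii), $b=y_1^*y_1$ with $y_1\in\An[\D]$ of order $m$. Put $y=y_1w$. The left ideal in (\ref{Coprime}) contains $x$ and $a$, hence it contains $1$.
\end{proof}

\section{A nonlinear Riemann--Hilbert problem}
\label{RHSec}

Let $n\geq1$, and let $G_{jk}\in\An[\D]$, $0\le j,k\le n$, be operators of order at most $n$ with $G_{jk}^*=G_{kj}$. For a vector $g=(g_0,\dots,g_n)$ of analytic functions define the Hermitian operators
\[
   L(g)=\sum_j\big(\D^jg_j+\cc{g_j}\,\D^j\big),\qquad
   Q(g)=\sum_{j,k}\cc{g_j}\,G_{jk}\,g_k,\qquad
   \Phi(g)=L(g)+Q(g).
\]
All products here are compositions of operators. Let $B(g)$ be the matrix of functions determined by
\begin{equation}\label{BDef}
   \sum_j\cc{g_j}\,G_{jk}=\sum_l\D^l\,B(g)_{lk}.
\end{equation}
It is additive in $g$, and one has
\begin{equation}\label{Taylor}
   Q(g)=\sum_l\D^l\big(B(g)g\big)_l,\qquad
   \Phi(g+g')=\Phi(g)+L\big((1+B(g))g'\big)+Q(g').
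\end{equation}
Fix $0<\rho\le1$ such that all $\|G_{jk}\|_{2\rho}$ are finite. In this section $c$ denotes constants depending only on $n$, $\rho$ and the $G_{jk}$. Moving a function to the right of $\D^l$ costs $l$ derivatives, so that
\begin{equation}\label{Cauchy}
   \|L(g)\|_{r-\sigma}+\|B(g)\|_{r-\sigma}\le c\,\sigma^{-n}\|g\|_r,\qquad 0<\sigma\le r\le2\rho .
\end{equation}
Let $H_+$ be the space of vectors whose Fourier coefficients vanish for $\nu<0$. Let $P_+$ be the projection onto $H_+$, and $P_-=1-P_+$. We first solve the linearized problem.

\begin{lemma}\label{LinLem}
There is $0<\kappa\le\frac12$ with the following property. Let $\rho/2\le r\le\rho$, let $M$ be a matrix with $\|M-1\|_r\le\kappa$, and let $e$ be a Hermitian operator of order at most $n$ with $\|e\|_r<\infty$. Then there is $h\in H_+$ with $L(Mh)=e$ and
\[
   \|h\|_{r-\sigma}\le c\,\sigma^{-n}\|e\|_r,\qquad 0<\sigma\le\rho/2 .
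\]
\end{lemma}
\begin{proof}
For a Hermitian operator $f=\sum_j\D^jf_j$ let $Jf\in H_+$ be obtained from the vector $(f_j)$ by deleting the negative Fourier modes and halving the constant one. Taking adjoints exchanges the modes $\nu$ and $-\nu$ of an operator, so $L(Jf)=f$. Clearly $J$ increases none of our norms.

The Toeplitz operator $T=P_+M$ on $H_+$ is invertible by the Neumann series, and $T^{-1}$ has norm at most $2$ for every $\|\cdot\|_s$ with $0\le s\le r$. Multiplication by $u^\nu$ with $\nu\ge0$, followed by $P_-$, does not increase $\|\cdot\|_r$. Hence for $h\in H_+$,
\[
   \|P_-Mh\|_r=\|P_-(M-1)h\|_r\le\kappa\|h\|_0 .
\]

We look for $h$ in the form $h=T^{-1}Jf$. Then $Mh=Jf+P_-Mh$, and so
\[
   L(Mh)=f+Nf,\qquad Nf=L\big(P_-MT^{-1}Jf\big).
\]
The map $N$ is real linear, its values are Hermitian, and (\ref{Cauchy}) gives
\[
   \|Nf\|_{r-\sigma}\le c\,\kappa\,\sigma^{-n}\|f\|_0 .
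\]
Taking $\sigma=\rho/2$ we see that $\|Nf\|_0\le\frac12\|f\|_0$ if $\kappa$ is small enough. The two estimates show that $f=\sum_{k\ge0}(-N)^ke$ converges in each $\|\cdot\|_{r-\sigma}$, with $\|f\|_{r-\sigma}\le c\,\sigma^{-n}\|e\|_r$. Since $f+Nf=e$, the lemma follows.
\end{proof}

\begin{proposition}\label{RHProp}
Let $\gamma$ be a vector and $C$ a matrix such that $\|\gamma\|_{2\rho}$ and $\|C-1\|_{2\rho}$ are sufficiently small. Then there is $h\in H_+$ with $\|h\|_{\rho/2}<\infty$ such that $g=\gamma+Ch$ satisfies $\Phi(g)=0$ and $\|B(g)\|_{\rho/2}<1$.
\end{proposition}
\begin{proof}
Assume $\|C-1\|_{2\rho}\le\kappa/4$. Put $r_k=(1+2^{-k})\rho/2$ and $\sigma_k=2^{-k-3}\rho$, so that $r_{k+1}=r_k-2\sigma_k$. Starting from $g^0=\gamma$ we construct vectors $g^k$ with
\begin{equation}\label{Induct}
   \|B(g^k)\|_{r_k}\le\kappa/4,\qquad
   \epsilon_k:=\|\Phi(g^k)\|_{r_k}\le8^{-nk}\epsilon_0 .
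\end{equation}
By (\ref{Cauchy}), both $\|B(g^0)\|_{r_0}$ and $\epsilon_0$ tend to zero with $\|\gamma\|_{2\rho}$.

Given $g^k$, the matrix $M=(1+B(g^k))C$ satisfies $\|M-1\|_{r_k}\le\kappa$. Let $h^k\in H_+$ be the solution of $L(Mh^k)=-\Phi(g^k)$ from Lemma \ref{LinLem}, and put $g^{k+1}=g^k+Ch^k$. Then $\Phi(g^{k+1})=Q(Ch^k)$ by (\ref{Taylor}). We obtain in turn
\begin{gather*}
   \|h^k\|_{r_k-\sigma_k}\le c\,\sigma_k^{-n}\epsilon_k,\qquad
   \|B(Ch^k)\|_{r_{k+1}}\le c\,\sigma_k^{-2n}\epsilon_k,\\
   \epsilon_{k+1}\le c\,\sigma_k^{-3n}\epsilon_k^2\le c_1\,8^{nk}\epsilon_k^2 ,
\end{gather*}
with a constant $c_1$ independent of $k$. If $c_1\epsilon_0\le8^{-n}$, the second part of (\ref{Induct}) holds for $k+1$. The first part does as well for small $\gamma$, because $\sum_k\sigma_k^{-2n}8^{-nk}$ is finite. The series $h=\sum_kh^k$ converges in $\|\cdot\|_{\rho/2}$ and has the required properties.
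\end{proof}

\section{Rational coefficients and the Pythagoras number}
\label{MainSec}

We can now replace the analytic squares of Section \ref{CircleSec} by rational ones. For pairs $z=(z_1,z_2)$ and $\delta=(\delta_1,\delta_2)$ of operators we write $z^*\delta=z_1^*\delta_1+z_2^*\delta_2$.

\begin{proposition}\label{RatProp}
Let $a\in\Lambda$, and let $a=x^*x+y^*y$ with $x,y$ as in Proposition \ref{AnalyticProp}. Then $a=\hat x^*\hat x+\hat y^*\hat y$ with $\hat x,\hat y\in\Lambda$.
\end{proposition}
\begin{proof}
Let $\mathcal V$ be the space of pairs $\delta$ in $\Me[\D]$ with $\ord\delta_1\le m-1$ and $\ord\delta_2\le m$. It is a right vector space of dimension $2m+1$ over $\Me$, and so is the space $\mathcal E$ of operators of order at most $2m$. Put $z=(x,y)$.

The right linear map $S:\mathcal V\to\mathcal E$, $S\delta=z^*\delta$, is bijective. Indeed, by (\ref{Coprime}) the map $\xi\mapsto\xi x$ from $\Me[\D]$ to the $m$-dimensional space $\Me[\D]/\Me[\D]y$ is onto. Its kernel is therefore generated by an operator of order $m$. If $S\delta=0$, then $\delta_1^*$ lies in this kernel. So $\delta_1=0$, and then $\delta_2=0$.

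Let $Z$ contain the poles on $\T$ of the coefficients of all $S^{-1}(\D^l)$, $l\le2m$, and let $w$ be a high power of $\omega_Z$. The coefficients of $w\D^j$ vanish to high order on $Z$. Hence the pairs
\[
   \pi_j=S^{-1}(w\D^j),\qquad0\le j\le2m,
\]
have analytic coefficients. They form a basis of $\mathcal V$. We apply Section \ref{RHSec} with $n=2m$ and $G_{jk}=\pi_j^*\pi_k$. For a vector $g$ put $z_g=z+\sum_j\pi_jg_jw$. From $z^*\pi_j=w\D^j$ and (\ref{BDef}) we find
\begin{equation}\label{zg}
   z_g^*z_g=a+w\,\Phi(g)\,w,\qquad
   z_g^*\pi_k=w\sum_l\D^l\big(1+B(g)\big)_{lk}.
\end{equation}

The coordinates of an element of $\mathcal V$ in the basis $(\pi_j)$ are fixed $\Me$-linear combinations of its coefficients. Apply Lemma \ref{ApproxLem} to the coefficients of $y$ and of the $\pi_j$, with a finite set and an exponent large enough to absorb the poles of these combinations and the zeros of $w$. This gives $\tilde y\in\Lambda$ and pairs $\tilde\pi_j\in\mathcal V$ with \emph{rational} coefficients such that
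\[
   (0,\tilde y-y)=\sum_j\pi_j\gamma_jw,\qquad\tilde\pi_k=\sum_j\pi_jC_{jk}.
\]
For one fixed small $\rho>0$, the norms $\|\gamma\|_{2\rho}$ and $\|C-1\|_{2\rho}$ can be made as small as we like. Let $h$ and $g=\gamma+Ch$ be as in Proposition \ref{RHProp}, and put
\[
   (\hat x,\hat y)=z_g=(x,\tilde y)+\sum_k\tilde\pi_kh_kw .
\]
By (\ref{zg}) we have $\hat x^*\hat x+\hat y^*\hat y=a$. The functions $h_k$ are holomorphic near the closed unit disc, so $\hat x,\hat y\in\Me_+[\D]$.

It remains to cross the circle. The matrix $1+B(g)$ is invertible, so by (\ref{zg}) the map $\delta\mapsto z_g^*\delta$ is a bijection from $\mathcal V$ to $\mathcal E$. Taking adjoints, the map
\begin{equation}\label{Sylv}
   (\xi,\zeta)\mapsto\xi\hat x+\zeta\hat y,\qquad\ord\xi\le m-1,\quad\ord\zeta\le m,
\end{equation}
is a \emph{left} $\Me$-linear bijection onto $\mathcal E$. The entries of its matrix in the bases of powers of $\D$ are linear combinations of derivatives of the coefficients of $\hat x$ and $\hat y$. Hence they lie in $\Me_+$.

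Since $\ord(\hat x-x)\le m-1$, we can apply (\ref{Sylv}) to the pair $(\hat x^*-x^*,\hat y^*)$. Its image is $a-x^*\hat x$, which lies in $\Me_+[\D]$ because $a$ and $x$ are rational. By Cramer's rule, $\hat x^*$ and $\hat y^*$ belong to $\Me_+[\D]$. Thus the coefficients of $\hat x$ and $\hat y$ lie in $\Me_+$ together with their complex conjugates. By (\ref{Reflect}) they are rational.
\end{proof}

Returning to the variable $q$, we arrive at the main result.

\begin{theorem}\label{Main}
For a Hermitian $a\in\C(q)[p]$ the following statements are equivalent.
\begin{enumerate}
\item[(i)] $a$ is a sum of Hermitian squares in the skew field $\Q$.
\item[(ii)] There is a finite set $Z\subset\R$ such that $\langle\psi,a\psi\rangle\ge0$ for all $\psi\in C_c^\infty(\R\setminus Z)$.
\item[(iii)] At every point of $\R\cup\{\infty\}$, $a$ is the Hermitian square of an operator whose coefficients are formal Laurent series.
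\item[(iv)] $a=x^*x+y^*y$ with $x,y\in\C(q)[p]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (iv) implies (i) and (ii). By Proposition \ref{FormalProp}, (iii) says that $a$ is formally nonnegative at every point. This follows from (ii) by Lemma \ref{FormalLem} (ii). It follows from (i) by Lemma \ref{FormalLem} (i), since (i) gives $c^*ac=\sum_jx_j^*x_j$ with $x_j,c\in\Lambda$ and $c\ne0$.

Finally assume (iii). If $a$ is a function, it is nonnegative on $\R$ off its poles, and therefore $a=\cc ff$ with $f\in K$. If $a$ has positive order, (iv) follows from Propositions \ref{AnalyticProp} and \ref{RatProp}.
\end{proof}

\begin{theorem}\label{Pyth}
The Pythagoras number of the Weyl skew field $\Q$ equals two.
\end{theorem}
\begin{proof}
Let $a\in\Q$ be a sum of Hermitian squares. Then $c^*ac\in\Lambda$ for some nonzero $c\in\Lambda$. By Theorem \ref{Main} this element is a sum of two Hermitian squares, and hence so is $a$.

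We show that $p^2+q^2$ is not a single Hermitian square. It is irreducible in $\Lambda$. Otherwise there would be $f\in\C(q)$ with $f'+f^2=q^2$. The finite poles of such an $f$ are simple with residue $1$. If there are $k$ of them, then $f=\pm q+k/q+O(q^{-2})$ at infinity, and the constant term of the equation reads $\pm(1+2k)=0$, which is impossible.

Now suppose that $p^2+q^2=(xc^{-1})^*(xc^{-1})$ with $x,c\in\Lambda$. Then $c^*(p^2+q^2)c=x^*x$. By the Jordan--H\"older theorem, the number of irreducible factors of an element of $\Lambda$ is well defined. It is additive and invariant under $^*$. So it is odd on the left side and even on the right side, a contradiction.
\end{proof}

\begin{corollary}\label{WeylCor}
Let $a\in\W$ be nonnegative in the Schr\"odinger representation. Then there are a nonzero $c\in\R[q]$ and $x,y\in\W$ with
\[
   c\,a\,c=x^*x+y^*y .
\]
If $a$ has real coefficients as a polynomial in $q$ and $d/dq$, then $cac$ is a sum of four Hermitian squares of operators with real polynomial coefficients.
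\end{corollary}
\begin{proof}
Write the operators in Theorem \ref{Main} (iv) with their coefficients on the right, and let $c$ be a real common denominator. For the second claim, split $x$ and $y$ into real and imaginary parts and take the real part of the identity.
\end{proof}

As is explained in \cite[Sect.~4.1]{Sch09}, an identity of this kind does not imply that $a$ is nonnegative. Further conditions on the denominator are proposed there in order to restore the converse. We do not assert those conditions. The exact converse is statement (ii) of Theorem \ref{Main}.

\begin{corollary}
Let $A$ be a Hermitian $n\times n$ matrix over $\W$ that is nonnegative on $C_c^\infty(\R;\C^n)$. Then $A=X^*X$ with a $2n\times n$ matrix $X$ over $\Q$.
\end{corollary}
\begin{proof}
Hermitian forms over $\Q$ can be diagonalized. After clearing denominators in each column, there is a matrix $T$ over $\W$, invertible over $\Q$, such that $T^*AT$ is diagonal. Its diagonal entries are nonnegative, so each is a sum of two Hermitian squares by Theorem \ref{Main}.
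\end{proof}

\appendix
\section{Densities and the Riccati equation}
\label{RicApp}

The material of this appendix is classical (cf.\ \cite{Cop}). We include proofs in the form in which it is used.

Let $b$ be a Hermitian differential operator of order at most $2m$ with smooth coefficients on an interval. A \emph{density} of $b$ is a Hermitian form $\Den(\psi)=\sum_{j,k\le m}l_{jk}\cc{\psi^{(j)}}\psi^{(k)}$ with smooth coefficients such that $\int\Den(\psi)\,dt=\langle\psi,b\psi\rangle$ for all test functions. Let $\eta$ be the column $(\psi,\dots,\psi^{(m-1)})$. For a smooth Hermitian $m\times m$ matrix function $Y$ put
\[
   \Den_Y=\Den-(\eta^*Y\eta)' .
\]
This is again a density of $b$.

\begin{lemma}\label{DensLem}
The operator $b$ has a unique density of the form
\begin{equation}\label{Standard}
   \Den(\psi)=\sum_{j\le m}\alpha_j|\psi^{(j)}|^2+\sum_{j<m}\beta_j\Im\big(\cc{\psi^{(j)}}\psi^{(j+1)}\big)
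\end{equation}
with real $\alpha_j,\beta_j$, called the \emph{standard density}. Its coefficients are real linear expressions in the derivatives of order at most $2m$ of the coefficients of $b$. Every density of $b$ equals $\Den_Y$ for some $Y$.
\end{lemma}
\begin{proof}
The terms of (\ref{Standard}) belong to operators of the orders $2j$ and $2j+1$, with leading coefficients $\alpha_j$ and $\beta_j$. Descending induction on the order gives the first two claims.

Modulo derivatives of forms in $\eta$, a term $l\,\cc{\psi^{(j)}}\psi^{(k)}$ with $k\ge j+2$ can be replaced by terms with smaller $k-j$. A term $l\Re(\cc{\psi^{(j)}}\psi^{(j+1)})$ with real $l$ can be replaced by $-\frac12l'|\psi^{(j)}|^2$. So every density reduces to the form (\ref{Standard}), and the last claim follows from uniqueness.
\end{proof}

Now let $b$ have order $2m$, analytic coefficients, and leading coefficient $\mu>0$. Completing the square, we write its standard density as
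\[
   \Den=\mu|\xi|^2+\eta^*P\eta,\qquad\xi=\psi^{(m)}+k\eta,
\]
with a row $k$ and a Hermitian matrix $P$. Then $\eta'=A\eta+\mathsf e\,\xi$, where $\mathsf e$ is the last standard basis vector and $A+\mathsf ek$ is the shift matrix. If a Hermitian $Y$ solves the \emph{Riccati equation}
\begin{equation}\label{Riccati}
   Y'+A^*Y+YA+\mu^{-1}Y\mathsf e\mathsf e^*Y=P,
\end{equation}
then direct computation gives
\begin{equation}\label{Picone}
   \Den_Y(\psi)=|x_Y\psi|^2,\qquad x_Y\psi=\sqrt\mu\,\big(\xi-\mu^{-1}\mathsf e^*Y\eta\big).
\end{equation}
In particular $b=x_Y^*x_Y$.

\begin{lemma}\label{RicLem}
\begin{enumerate}
\item[(i)] Near every point, (\ref{Riccati}) has an analytic Hermitian solution.
\item[(ii)] Near every point $c$ it has a meromorphic Hermitian solution $Y^c$, all of whose eigenvalues tend to $+\infty$ as $t\downarrow c$ and to $-\infty$ as $t\uparrow c$.
\item[(iii)] Let $b\in\An[\D]$ be Hermitian of order at most $2m$, and let $\langle\psi,b\psi\rangle\ge\epsilon|\psi|_m^2$ on $C_c^\infty(\R)$ with $\epsilon>0$. Then $b=y^*y$ with $y\in\An[\D]$ of order $m$.
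\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is the local existence theorem for ordinary differential equations. For the rest consider the linear system
\begin{equation}\label{Ham}
   \eta'=A\eta+\mu^{-1}\mathsf e\mathsf e^*\zeta,\qquad\zeta'=P\eta-A^*\zeta .
\end{equation}
For a solution, $\eta$ consists of the derivatives of a function $\psi$ with $\xi=\mu^{-1}\mathsf e^*\zeta$, and
\begin{equation}\label{Energy}
   (\eta^*\zeta)'=\Den(\psi).
\end{equation}
If $\psi$ vanishes on an interval, then $\mathsf e^*\zeta=0$ there, and the second equation shows successively that all components of $\zeta$ vanish. The nondegenerate form $\eta_1^*\zeta_2-\zeta_1^*\eta_2$ is constant on pairs of solutions. Let the columns of $(U,V)$ span an isotropic space of solutions of dimension $m$. Then $Y=VU^{-1}$ is Hermitian and solves (\ref{Riccati}) wherever $U$ is invertible.

For (ii) take $U(c)=0$ and $V(c)=1$. Let $I$ be the interval between $c$ and a nearby point $t$. For a solution with $\eta(c)=0$ one has $\sup_I|\eta|^2\le c_0|I|\int_I|\psi^{(m)}|^2$ with a constant $c_0$. If $I$ is short enough, it follows that
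\[
   \int_I\Den(\psi)\ge c_1\int_I|\psi^{(m)}|^2\ge\frac{c_1}{c_0|I|}\sup_I|\eta|^2
\]
with $c_1>0$. By (\ref{Energy}) the left side equals $\eta^*\zeta(t)$ for $t>c$ and $-\eta^*\zeta(t)$ for $t<c$. So $\eta(t)=0$ forces the solution to vanish, that is, $U(t)$ is invertible. Moreover $\pm Y(t)\ge c_1/(c_0|t-c|)$, the sign being that of $t-c$. The matrix $Y$ is meromorphic because $U$ and $V$ are analytic.

In (iii), testing with rapidly oscillating functions shows that $\mu\ge\epsilon$. The estimate for $\int\Den$ extends to the Sobolev space $H^m(\R)$. The monodromy of (\ref{Ham}) has no eigenvalue of modulus one. Otherwise (\ref{Energy}) would give a nonzero solution $\psi$ for which $|\psi|$ is periodic and $\int\Den(\psi)$ vanishes over each period. Cutting it off outside a large number of periods would produce test functions with bounded $\int\Den$ and unbounded $L^2$ norm.

Hence the solutions that decay exponentially at $-\infty$ and those that decay exponentially at $+\infty$ form complementary spaces. Both are isotropic, so both have dimension $m$. Let $(U,V)$ span the first. Suppose that a solution in this space has $\eta(t_0)=0$. Restrict $\psi$ to $t\le t_0$ and extend it by zero. The result lies in $H^m(\R)$ and has $\int\Den=0$ by (\ref{Energy}), so it vanishes, and so does the solution. Thus $U$ is invertible everywhere. The space is invariant under translation by $2\pi$, so $Y=VU^{-1}$ is periodic. By (\ref{Picone}) we can take $y=x_Y$.
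\end{proof}

\end{document}
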